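\documentclass[a4paper,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\bn}{\mathbb N}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vp}{\varepsilon}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{claim}{Claim}
\numberwithin{equation}{section}

\begin{document}

\title[Countably branching diamonds: a short proof]{A short proof of the diamond graph characterization of asymptotic uniform convexifiability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baudier, Causey, Dilworth, Kutzarova, Randrianarivony, Schlumprecht and Zhang proved that a reflexive Banach space with an unconditional asymptotic structure has an equivalent asymptotically uniformly convex norm exactly when the countably branching diamond graphs do not embed into it with bounded distortion. A short, self-contained proof is given. The embeddings are built by an induction that uses one norming functional per branch. No coding of the vertices, basic sequences, pruning of trees or separable reduction is needed. The argument also lowers the distortion from $6+\vp$ to $3+\vp$, and the constant $3$ is optimal.
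\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

Throughout, $Y$ is a real infinite-dimensional Banach space with unit ball $B_Y$ and unit sphere $S_Y$, and $\cof(Y)$ is the set of its closed subspaces of finite codimension. For a metric space $(X,d)$, the distortion $c_Y(X)$ is the infimum of those $C>1$ for which some $f\colon X\to Y$ satisfies
\begin{equation}\label{E:dist}
d(x,y)\le\|f(x)-f(y)\|\le C\,d(x,y)\qquad(x,y\in X).
\end{equation}
For $0<\tau<1$ let
\begin{align*}
\bar\delta_Y(\tau)&=\inf_{y\in S_Y}\ \sup_{Z\in\cof(Y)}\ \inf_{z\in S_Z}\|y+\tau z\|-1,\\
\tilde\delta_Y(\tau)&=\inf_{y\in S_Y}\ \sup_{Z\in\cof(Y)}\ \inf_{z\in S_Z}\max_\pm\|y\pm\tau z\|-1.
\end{align*}
The norm is \emph{asymptotically uniformly convex} (AUC) if $\bar\delta_Y$ is everywhere positive, and \emph{asymptotically midpoint uniformly convex} (AMUC) \cite{DKRRZ} if $\tilde\delta_Y$ is.

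Johnson and Schechtman \cite{JS} characterized super-reflexivity by the binary diamond graphs. An asymptotic counterpart was found by Baudier et al.\ \cite{BCD}: among reflexive spaces with an unconditional asymptotic structure, the countably branching diamonds $(D_k^\omega)_{k\in\bn}$ detect the existence of an equivalent AUC norm. According to the recent preprint \cite{OAI}, reflexivity alone does not suffice. For background on the subject see \cite{BL}.

The long part of the proof in \cite{BCD} is the construction of the embeddings. It starts from a separable reduction \cite{DKLR}, the renorming theorem of Knaust, Odell and Schlumprecht \cite{KOS}, and a description of the Szlenk index by trees \cite{MS}. Weakly null trees are then pruned and perturbed into \emph{good $\ell_\infty$-trees}, which are basic sequences in a suitable order and whose branches span copies of $\ell_\infty^n$. Finally the diamonds are mapped into the span of such a tree by means of a coding of their vertices.

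Swift \cite{Swift} simplified this last step with a better coding and a distance formula, and extended it to all countably branching bundle graphs. He takes the existence of good $\ell_\infty$-trees from \cite{BCD}. Perreau \cite{Perreau} carried the method over to dual spaces and pointed out that unconditionality only serves to bound signed sums. All three papers pass through good $\ell_\infty$-trees and reach distortion $6+\vp$, with the factor $2$ saved when the tree is bimonotone. In another direction, Basset, Lancien and Proch\'azka \cite{BLP} showed that bounded ``sprawling trees'' correspond to sub-Lipschitz embeddings of diamonds, for which only certain pairs of vertices are controlled.

\subsection{Content of the article}

We prove the three main theorems of \cite{BCD} in the following form. The terms concerning asymptotic structure are defined in Section \ref{S:game}.

\begin{mainthm}\label{T:A}
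Suppose that $\ell_\infty^n$ belongs to the $n$-th asymptotic structure of $Y$ for every $n$. Then $c_Y(D_k^\omega)\le3$ for every $k$.
\end{mainthm}

\begin{mainthm}\label{T:B}
For a reflexive space $Y$ with an unconditional asymptotic structure, separable or not, the following are equivalent.
\begin{enumerate}[\rm(i)]
\item $Y$ has an equivalent AUC norm.
\item $Y$ has an equivalent AMUC norm.
\item $\sup_k c_Y(D_k^\omega)=\infty$.
\item $c_Y(D_k^\omega)>3$ for some $k$.
\end{enumerate}
The implications {\rm(i)$\Rightarrow$(ii)$\Rightarrow$(iii)} hold in every Banach space.
\end{mainthm}

\begin{mainthm}\label{T:C}
Up to constants depending only on $p$, one has $c_{\ell_p}(D_k^\omega)\approx k^{1/p}$ for $1\le p<\infty$, and $c_{L_p}(D_k^\omega)\approx\min\{k^{1/p},\sqrt k\}$ for $1<p<\infty$.
\end{mainthm}

The main simplification is in Section \ref{S:emb}, where good $\ell_\infty$-trees are eliminated. By inequality \eqref{E:key} below, the distance between two vertices is controlled by their difference in height and the position of just \emph{one} of them. So if they lie in different branches, a single functional, attached to the earlier branch, separates their images. It is then enough to build the rest of the embedding with increments in the kernel of this functional, and an induction on the depth does this.

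Sections \ref{S:game} and \ref{S:ren} turn the failure of this construction into an AUC norm. As in \cite{BCD}, the ideas used are the game of Maurey, Milman and Tomczak-Jaegermann \cite{MMT}, James's blocking argument \cite{James} and the Szlenk derivation, but strategies never have to be converted into trees. We include a short proof of the renorming theorem that is needed. Thus Theorems \ref{T:A} and \ref{T:B} rest only on the Hahn--Banach theorem and the weak compactness of the ball of a reflexive space. Section \ref{S:non} contains the non-embedding result. In Section \ref{S:app} the theorems are assembled and the constant $3$ is shown to be optimal. The further results of \cite{BCD} on $L_1$, on $L_p(Y)$ and on other bundle graphs are not revisited.

\section{The countably branching diamond graphs}\label{S:dia}

The graph $D_0^\omega$ is one edge, with ends $b$ and $t$. To obtain $D_{k+1}^\omega$, replace each edge $uv$ of $D_k^\omega$ by a sequence of paths $u\,m_n\,v$, $n\in\bn$. The new vertices $m_n$ are the \emph{midpoints} of $uv$. We give the edges of $D_k^\omega$ length $2^{-k}$, which does not affect distortions, and write $d$ for the path metric on the vertices. A path in $D_{k+1}^\omega$ alternates between old and new vertices. Hence $D_k^\omega\subset D_{k+1}^\omega$ isometrically, and distinct midpoints of an edge of $D_k^\omega$ are at distance $2^{-k}$.

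Define the \emph{height} by $h(b)=0$, $h(t)=1$, and $h(m_n)=\frac12(h(u)+h(v))$ for the midpoints of $uv$. By induction, $h$ changes by exactly $2^{-k}$ along each edge of $D_k^\omega$, and each vertex lies on a path from $b$ to $t$ along which $h$ increases. So $d(b,x)=h(x)$ and $d(x,t)=1-h(x)$. Put $r(x)=\min\{h(x),1-h(x)\}$. Going from $x$ to $y$ through whichever of $b,t$ is nearer to $x$ gives
\begin{equation}\label{E:key}
d(x,y)\le2r(x)+|h(x)-h(y)|.
\end{equation}

The last $k$ steps in the construction of $D_{k+1}^\omega$ act separately on the edges of $D_1^\omega$. Thus $D_{k+1}^\omega$ is made of half-size copies $D^{(n,-)}$ and $D^{(n,+)}$ of $D_k^\omega$, running respectively from $b$ to the $n$-th midpoint of $bt$ and from this midpoint to $t$. We call $D^{(n,-)}\cup D^{(n,+)}$ the $n$-th \emph{branch}. For $x$ in a given copy, $x'$ is the corresponding vertex of $D_k^\omega$. Then $h(x)=\frac12h(x')$ on $D^{(n,-)}$ and $h(x)=\frac12(1+h(x'))$ on $D^{(n,+)}$. Going through the common vertex of the two copies gives
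\begin{equation}\label{E:vert}
d(x,y)=|h(x)-h(y)|\qquad(x\in D^{(n,-)},\ y\in D^{(n,+)}).
\end{equation}

\section{Embeddability of the diamond graphs}

\subsection{The embedding}\label{S:emb}

Fix $c\ge1$. Let $K_0=cB_Y$, and let $K_{j+1}$ be the set of all $w\in Y$ with the following property:
\[
\text{every $Z\in\cof(Y)$ contains some $z$ with $\|z\|\ge1$ and $w+z,\ w-z\in K_j$.}
\]
By convexity of the ball, $K_j\subset cB_Y$ for all $j$. The points of $K_j$ are akin to the roots of the sprawling trees of \cite{BLP}. It is the freedom to prescribe $Z$ that gives control of all pairs of vertices.

\begin{proposition}\label{P:emb}
If $w\in K_k$ and $w\ne0$, then $\displaystyle c_Y(D_k^\omega)\le c\Big(2+\frac{2c-1}{\|w\|}\Big)$.
\end{proposition}

\begin{proof}
We prove the following statement by induction on $k$.

\begin{claim}
For all $w\in K_k$ and $Z\in\cof(Y)$ there is a $c$-Lipschitz map $f\colon D_k^\omega\to Y$ such that $f(b)=0$, $f(t)=w$ and, for all $x,y$,
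\begin{gather}
f(x)\in h(x)w+Z,\label{E:coset}\\
d(x,y)\le2\|f(x)-f(y)\|+(2c-1)|h(x)-h(y)|.\label{E:lower}
\end{gather}
\end{claim}

This suffices. Indeed, if $Z$ is the kernel of a functional norming $w$, then \eqref{E:coset} gives $|h(x)-h(y)|\le\|f(x)-f(y)\|/\|w\|$, which we insert in \eqref{E:lower}.

The case $k=0$ holds because $\|w\|\le c$ and $2c-1\ge1$. Let $w\in K_{k+1}$ and $Z_0=Z$. For $n=1,2,\dots$ choose $z_n\in Z_{n-1}$ and $z_n^*\in S_{Y^*}$ with
\[
w\pm z_n\in K_k,\qquad z_n^*(z_n)\ge1,
\]
and put $Z_n=Z_{n-1}\cap\ker z_n^*$. Since $z_n^*(z_n\pm w)\le c$, we have $|z_n^*(w)|\le c-1$. Let $f_n^\pm$ be given by the induction hypothesis for $w\pm z_n$ and $Z_n$, and define
\[
f(x)=\begin{cases}
\frac12f_n^-(x')&\text{if }x\in D^{(n,-)},\\[2pt]
\frac12(w-z_n)+\frac12f_n^+(x')&\text{if }x\in D^{(n,+)}.
\end{cases}
\]
These formulas agree at shared vertices, and $f(b)=0$, $f(t)=w$. Every edge lies in one copy, so $f$ is $c$-Lipschitz. By \eqref{E:coset} for $f_n^\pm$,
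\begin{equation}\label{E:branch}
f(x)\in h(x)w-r(x)z_n+Z_n\qquad\text{for $x$ in the $n$-th branch.}
\end{equation}
In particular $f$ satisfies \eqref{E:coset}.

If $x,y$ lie in the same copy, \eqref{E:lower} follows from the induction hypothesis by scaling. If they lie in the two copies of one branch, it follows from \eqref{E:vert}. Otherwise we may assume that $x$ is in the $n$-th branch and $y$ in a later one. Then $f(y)\in h(y)w+Z_n$ by \eqref{E:branch}, and so
\[
\|f(y)-f(x)\|\ge z_n^*\big(f(y)-f(x)\big)\ge r(x)-(c-1)|h(x)-h(y)|.
\]
Together with \eqref{E:key}, this gives \eqref{E:lower}.
\end{proof}

Unwinding the induction gives, up to signs and scaling, the same tent-shaped coefficients as in \cite{BCD} and \cite{Swift}. What changes is the choice of the vectors and the proof of the lower bound.

\subsection{Asymptotic structure and large signed sums}\label{S:game}

Consider the following game with $n$ rounds. In round $i$ the \emph{subspace player} chooses $Z_i\in\cof(Y)$, and the \emph{vector player} answers with $z_i\in Z_i$ such that $\|z_i\|\ge1$. A player \emph{can force} a property of $(z_i)_{i=1}^n$ if some strategy of that player guarantees it. If the subspace player can force each of two properties, then intersecting the moves of the two strategies forces both.

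The space $\ell_\infty^n$ \emph{belongs to the $n$-th asymptotic structure} of $Y$ if, for each $\vp>0$, the vector player can force $(z_i)_{i=1}^n$ to be normalized and $(1+\vp)$-equivalent to the unit vector basis of $\ell_\infty^n$. The space $Y$ has an \emph{unconditional asymptotic structure} if there is $U\ge1$ such that, for each $n$, the subspace player can force $(z_i)_{i=1}^n$ to be $U$-unconditional. Normalizing the $z_i$ does not affect unconditionality, so these are the definitions used in \cite{BCD}.

\begin{lemma}\label{L:signs}
Suppose that $c_Y(D_k^\omega)>3$ for some $k$. Then for every $M>0$ there is $n$ such that the subspace player can force
\begin{equation}\label{E:signs}
\max_\pm\|\pm z_1\pm\dots\pm z_n\|>M.
\end{equation}
\end{lemma}

\begin{proof}
Take $c>1$ with $c(2c+1)<c_Y(D_k^\omega)$. By Proposition \ref{P:emb}, $K_k$ contains no vector of norm at least $1$, and hence $0\notin K_{k+1}$. Now if $w\notin K_{j+1}$, there is $Z\in\cof(Y)$ such that, for each $z\in Z$ with $\|z\|\ge1$, one of $w\pm z$ is outside $K_j$. Playing such subspaces, the subspace player ensures that after round $i$ some signed sum of $z_1,\dots,z_i$ is outside $K_{k+1-i}$. This proves \eqref{E:signs} for $(n,M)=(k+1,c)$.

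Since $c>1$, it remains to pass from a strategy $\Sigma$ for $(n,M)$ to one for $(n^2,M^2)$. Divide the rounds into $n$ blocks of length $n$, and run an auxiliary game according to $\Sigma$, with one round per block. If its $i$-th subspace is $W_i$, play the $i$-th block according to $\Sigma$, intersecting every move with $W_i$. Some signed sum $u_i\in W_i$ of this block has norm greater than $M$. Use $u_i/M$ as the answer in the auxiliary game. At the end, some signed sum of $u_1,\dots,u_n$ has norm greater than $M^2$.
\end{proof}

For $\vp>0$ define the Szlenk derived sets of the ball as follows: $B_0^\vp=B_Y$, and $B_{j+1}^\vp$ is obtained from $B_j^\vp$ by removing all its relatively weakly open subsets of norm diameter at most $\vp$. These sets are symmetric and weakly closed.

\begin{lemma}\label{L:szlenk}
Suppose that $Y$ has an unconditional asymptotic structure and that $c_Y(D_k^\omega)>3$ for some $k$. Then for every $\vp>0$ there is $n$ with $B_n^\vp=\emptyset$.
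\end{lemma}

\begin{proof}
Apply Lemma \ref{L:signs} with $M=12U/\vp$. By forcing $U$-unconditionality as well, the subspace player can force $\|z_1+\dots+z_n\|>12/\vp$. Assuming that there is $x_0\in B_n^\vp$, we defeat this strategy.

Let $\eta=\min\{\vp/4,1/n\}$. Suppose that $x_{i-1}\in B_{n-i+1}^\vp$ has been chosen and that $Z_i$ is played. Since $Y/Z_i$ is finite-dimensional, the set
\[
\{y\in B_{n-i}^\vp:\ \dist(y-x_{i-1},Z_i)<\eta\}
\]
is relatively weakly open in $B_{n-i}^\vp$. It contains $x_{i-1}$, so its diameter exceeds $\vp$, and it contains a point $x_i$ with $\|x_i-x_{i-1}\|>\vp/2$. Choose $v_i\in Z_i$ within $\eta$ of $x_i-x_{i-1}$ and answer $z_i=4v_i/\vp$. Then $\|z_i\|\ge1$, and after $n$ rounds
\[
\|z_1+\dots+z_n\|\le\frac4\vp\big(\|x_n-x_0\|+n\eta\big)\le\frac{12}\vp.\qedhere
\]
\end{proof}

\subsection{The renorming}\label{S:ren}

The next proposition is the reflexive case of a theorem of Knaust, Odell and Schlumprecht \cite{KOS}, which was sharpened in \cite{GKL} and extended to non-separable spaces by Raja \cite{Raja}. The use of convex hulls of derived sets and of the non-compactness of slices is in the spirit of \cite{Raja} and \cite{LPR}.

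\begin{proposition}\label{P:ren}
Let $Y$ be reflexive. If for every $\vp>0$ there is $n$ with $B_n^\vp=\emptyset$, then $Y$ has an equivalent AUC norm.
\end{proposition}

\begin{proof}
Fix $\vp>0$ and $n$ with $B_n^\vp=\emptyset$, and put $\sigma=1/(4n)$. Let $|\cdot|$ be the norm whose unit ball is the closed convex hull of
\[
A=\bigcup_{0\le j<n}(1+j/n)B_j^\vp.
\]
Then $|\cdot|\le\|\cdot\|\le2|\cdot|$. Distances below refer to $\|\cdot\|$. Let $|x|=1$, and choose $x^*\in Y^*$ with $x^*(x)=1$ and $x^*\le1$ on $A$.

For $j<n$ consider the weakly compact set
\[
F_j=\{u\in B_j^\vp:\ (1+j/n)x^*(u)\ge1-2\sigma\}.
\]
It misses $B_{j+1}^\vp$, because $u\in B_{j+1}^\vp$ implies $j+1<n$ and
\[
(1+j/n)x^*(u)\le\frac{n+j}{n+j+1}<1-2\sigma.
\]
By compactness, $F_j$ is therefore covered by finitely many sets of diameter at most $\vp$. So there is a finite-dimensional subspace $E\ni x$ such that $\dist(u,E)\le\vp$ for all $u\in\bigcup_jF_j$. Every $y\in A$ now satisfies $\dist(y,E)\le2\vp$ or $x^*(y)<1-2\sigma$. As $x^*(y)\le1$ and $\|y\|\le2$, in both cases $x^*(y)+\sigma\dist(y,E)\le1+2\sigma\vp$. The left-hand side is continuous and sublinear in $y$, and hence
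\begin{equation}\label{E:sub}
x^*(y)+\sigma\dist(y,E)\le(1+2\sigma\vp)|y|\qquad(y\in Y).
\end{equation}

Take a finite set $G\subset S_{Y^*}$ with $\|e\|\le2\max_{g\in G}|g(e)|$ for $e\in E$, and let $Z$ be the common kernel of $G\cup\{x^*\}$. For $z\in Z$ and $e\in E$ we have $\|e\|\le2\|e+z\|$, so $\|z\|\le3\|e+z\|$. Thus $\dist(x+z,E)\ge\|z\|/3$, and \eqref{E:sub} gives $1+\sigma\|z\|/3\le(1+2\sigma\vp)|x+z|$. Put $\delta=\sigma\vp/(1+2\sigma\vp)$. By homogeneity, for each $x\ne0$ there is $Z\in\cof(Y)$ such that
\begin{equation}\label{E:scale}
|x+z|\ge(1+\delta)|x|\qquad\text{whenever $z\in Z$ and $\|z\|\ge9\vp|x|$.}
\end{equation}

Let $|\cdot|_i$ and $\delta_i$ correspond to $\vp=1/i$, and set $N=\sum_{i\ge1}2^{-i}|\cdot|_i$. Then $N\le\|\cdot\|\le2N$. Given $\tau\in(0,1)$, fix $i\ge18/\tau$. Let $N(x)=1$, so that $\frac12\le|x|_i\le2$. Intersect the subspace given by \eqref{E:scale} for $|\cdot|_i$ with the kernel of a functional that norms $x$ for the equivalent norm $N'=N-2^{-i}|\cdot|_i$. For $z$ in this intersection with $N(z)=\tau$, we have $N'(x+z)\ge N'(x)$ and $\|z\|\ge\tau\ge9|x|_i/i$. Therefore $N(x+z)\ge1+2^{-i-1}\delta_i$, and $N$ is AUC.
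\end{proof}

\section{Non-embeddability of the diamond graphs}\label{S:non}

As in \cite{BCD}, the obstruction comes from Enflo's midpoint argument and the self-improvement argument of \cite{JS}, which here takes the form of the pigeonhole principle. Passing to half-differences of midpoints is a known device; see \cite{DKRRZ} and \cite[Section 3]{BLP}.

\begin{proposition}\label{P:non}
If $k\ge1$ and $c_Y(D_k^\omega)<C<\infty$, then $\tilde\delta_Y(1/C)\le1/k$.
\end{proposition}

\begin{proof}
Let $f\colon D_k^\omega\to Y$ satisfy \eqref{E:dist}. For $0\le j\le k$ let $L_j\in[1,C]$ be the supremum of $2^j\|f(v)-f(u)\|$ over the edges $uv$ of $D_j^\omega$. For some $j<k$ we have $L_{j+1}<L_j+C/k$. So there is an edge $uv$ of $D_j^\omega$ for which $w=2^j(f(v)-f(u))$ satisfies $L_{j+1}\le\|w\|+C/k$. Let $(m_n)$ be the midpoints of $uv$, and put $z_n=2^j(2f(m_n)-f(u)-f(v))$. Then
\[
\|w\pm z_n\|\le L_{j+1},\qquad\|z_n-z_l\|\ge2\quad(n\ne l).
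\]
For $n\ne l$ the vector $z=\frac12(z_n-z_l)$ thus satisfies $\|z\|\ge1$ and, by averaging, $\|w\pm z\|\le\|w\|+C/k$. Put $\lambda=\|w\|/(C\|z\|)\le\|w\|/C\le1$. Convexity gives $\|w\pm\lambda z\|\le\|w\|+\lambda C/k\le(1+1/k)\|w\|$, that is,
\[
\Big\|\frac w{\|w\|}\pm\frac1C\frac z{\|z\|}\Big\|\le1+\frac1k.
\]
For any $Z\in\cof(Y)$, the bounded sequence $(z_n)$ has a subsequence that converges in $Y/Z$. Hence $n\ne l$ can be chosen so that $z/\|z\|$ is arbitrarily close to $Z$, and therefore to $S_Z$. The conclusion follows.
\end{proof}

\section{Applications}\label{S:app}

\begin{proof}[Proof of Theorem \ref{T:A}]
For every $n$ the vector player can force all signed sums of $z_1,\dots,z_n$ to have norm at most $2$. So the conclusion of Lemma \ref{L:signs} fails for $M=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:B}]
The implications (i)$\Rightarrow$(ii) and (iii)$\Rightarrow$(iv) are trivial. Condition (iii) is invariant under renorming, so for (ii)$\Rightarrow$(iii) we may assume that the norm is AMUC. If $\sup_kc_Y(D_k^\omega)<C<\infty$, Proposition \ref{P:non} gives $\tilde\delta_Y(1/C)\le0$, a contradiction. Finally, (iv)$\Rightarrow$(i) is Lemma \ref{L:szlenk} followed by Proposition \ref{P:ren}.
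\end{proof}

\begin{proof}[Proof of Theorem \ref{T:C}]
Fix $w\in\ell_p$. Then $\|w\pm z\|^p-\|w\|^p-\|z\|^p\to0$ as $m\to\infty$, uniformly over the $z\in B_{\ell_p}$ whose first $m$ coordinates vanish. Every $Z\in\cof(\ell_p)$ contains such unit vectors for all $m$, so by induction $K_j\supset\{w:\|w\|^p+j<c^p\}$. Proposition \ref{P:emb} with $c=3k^{1/p}$ and $\|w\|=k^{1/p}$ gives $c_{\ell_p}(D_k^\omega)\le24k^{1/p}$. The upper bound for $L_p$ follows, since $L_p$ contains $\ell_p$ and $\ell_2$ isometrically.

For the lower bounds, suppose that $(1+\tilde\delta_Y(\tau))^q\ge1+\gamma\tau^q$ for all $\tau$, where $q\ge1$ and $\gamma>0$. If $C>c_Y(D_k^\omega)$, Proposition \ref{P:non} gives $\gamma C^{-q}\le(1+1/k)^q-1\le2^q/k$. Hence $c_Y(D_k^\omega)\ge\frac12(\gamma k)^{1/q}$. By the limit above, this applies to $\ell_p$ with $q=p$ and $\gamma=1$. It applies to $L_p$ with $q=\max\{p,2\}$ and $\gamma=\min\{p-1,1\}$, by the classical inequality (see \cite{BCL})
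\[
\tfrac12\big(\|y+z\|^q+\|y-z\|^q\big)\ge\|y\|^q+\gamma\|z\|^q\qquad(y,z\in L_p).\qedhere
\]
\end{proof}

\begin{proposition}
The constant $3$ cannot be lowered in Theorem \ref{T:A} or in Theorem \ref{T:B}.
\end{proposition}

\begin{proof}
Let $1<p<\infty$ and $Y=(\sum_{n\ge1}\ell_{p+n})_{\ell_p}$. This space is reflexive and has a $1$-unconditional basis, hence an unconditional asymptotic structure. It satisfies the hypothesis of Theorem \ref{T:A}, because the vector player can play almost disjointly supported unit vectors in one summand $\ell_q$ with $q$ large. In particular it fails (i)--(iii) of Theorem \ref{T:B}. It suffices to show that $\sup_kc_Y(D_k^\omega)\ge3^{1-1/p}$.

Disjointly supported $u,v\in Y$ satisfy $\|v\|^p\le\|u+v\|^p\le\|u\|^p+\|v\|^p$. So for $u\in Y$ and weakly null $(u_n)$,
\begin{equation}\label{E:upper}
\limsup_n\|u_n\|^p\le\limsup_n\|u+u_n\|^p\le\|u\|^p+\limsup_n\|u_n\|^p.
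\end{equation}
Let $f\colon D_k^\omega\to Y$ satisfy \eqref{E:dist}, and let $a\in(0,\frac12)$ be a multiple of $2^{-k}$. In the $n$-th branch choose vertices $x_n,y_n$ of heights $a$ and $1-a$. Then $d(x_n,y_n)=1-2a$. For $l\ne n$ we have $d(x_n,y_l)=1$, since every path between these vertices meets $b$ or $t$.

After passing to a subsequence, write $f(x_n)=u+u_n$ and $f(y_n)=v+v_n$ with $(u_n)$ and $(v_n)$ weakly null. Then $\|u-v\|\le C(1-2a)$. The first inequality in \eqref{E:upper}, applied to $f(x_n)-f(b)$ and to $f(y_n)-f(t)$, shows that $\limsup\|u_n\|$ and $\limsup\|v_n\|$ are at most $Ca$. Using the second inequality twice,
\[
1\le\limsup_n\limsup_l\|f(x_n)-f(y_l)\|^p\le C^p\big((1-2a)^p+2a^p\big).
\]
Letting $k\to\infty$ and $a\to\frac13$ completes the proof.
\end{proof}

\end{document}
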